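# A short proof of global well-posedness for incompressible viscoelastic fluids in the critical $L^p$ framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Zhang and Fang on global solutions of the incompressible Hookean viscoelastic system in critical $L^p$ Besov spaces, for the full range of indices. The whole a priori estimate is one inequality for one dyadic block, with a constant independent of the Besov indices. The proof uses no Green matrix, no Lagrangian change of variables, no paraproduct calculus, and no local well-posedness theory in critical spaces.

## 1. Introduction

### The theorem

Let $N\ge2$. Repeated Greek indices are summed from $1$ to $N$. The columns of a matrix field $M$ are written $M^\alpha$, and $\operatorname{div}M=\partial_\alpha M^\alpha$. The matrix $\nabla v$ has columns $\partial_\alpha v$. The velocity $v$ and the deformation tensor $F=I+E$ of an incompressible Hookean viscoelastic fluid in $\mathbb R^N$ satisfy

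$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v-\mu\Delta v+\nabla\pi=\operatorname{div}E+E^\alpha\cdot\nabla E^\alpha,\qquad \operatorname{div}v=0,\\
&\partial_tE+v\cdot\nabla E=\nabla v+\nabla v\,E,\qquad (v,E)|_{t=0}=(v_0,E_0).
\end{aligned}\tag{1}
$$

We write $U=(v,E)$ and eliminate the pressure with the Leray projector $\mathbb P$. If $X$ is divergence-free, $X\cdot\nabla f$ means $\operatorname{div}(f\otimes X)$. The Lie bracket of two divergence-free fields is thus

$$
[X,X']=X\cdot\nabla X'-X'\cdot\nabla X=\operatorname{div}(X'\otimes X-X\otimes X'),\tag{2}
$$

which is again divergence-free. We call $E$ *compatible* if

$$
\operatorname{div}E^\alpha=0,\qquad K^{\alpha\beta}:=[F^\alpha,F^\beta]=\partial_\alpha E^\beta-\partial_\beta E^\alpha+[E^\alpha,E^\beta]=0 .\tag{3}
$$

Fix a smooth radial $\chi$, equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\ge4/3$. The dyadic blocks of $f$ are
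$$f_j=\Delta_jf=\chi(2^{-j-1}D)f-\chi(2^{-j}D)f,\qquad j\in\mathbb Z.$$
The space $\dot B^\sigma_{p,r}$ has norm $\big\|2^{j\sigma}\|f_j\|_p\big\|_{\ell^r}$, and its elements are required to satisfy $\|\chi(2^{-j}D)f\|_\infty\to0$ as $j\to-\infty$. Replacing $\|f_j\|_p$ by $\|f_j\|_{L^q_tL^p_x}$ gives the norm of $\widetilde L^q\dot B^\sigma_{p,r}$. We write $\widetilde C$ for the continuous elements of $\widetilde L^\infty$. When $r=\infty$, continuity is meant in the weak-$*$ sense, as in [18, §6].

Fix $\mu>0$ and any integer $j_0$. Put $f^l=\sum_{j\le j_0}f_j$ and $f^h=f-f^l$, and define

$$
\mathcal D=\|v_0\|_{\dot B^s_{2,r}}+\|E_0^l\|_{\dot B^s_{2,r}}+\|E_0^h\|_{\dot B^{s+1}_{2,r}},\qquad
\mathcal D_p=\mathcal D+\|v_0^h\|_{\dot B^{N/p-1}_{p,1}}+\|E_0^h\|_{\dot B^{N/p}_{p,1}} .
$$

Let $V^s_{p,r}$ be the set of pairs $(v,E)$ on $\mathbb R_+\times\mathbb R^N$ such that

$$
\begin{gathered}
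v\in\widetilde C\big(\dot B^s_{2,r}\cap\dot B^{N/p-1}_{p,1}\big)\cap\widetilde L^1\big(\dot B^{s+2}_{2,r}\cap\dot B^{N/p+1}_{p,1}\big),\qquad
E\in\widetilde C\big(\dot B^{s+1}_{2,r}\cap\dot B^{N/p}_{p,1}\big)\cap L^2\dot B^{N/p}_{p,1},\\
E^l\in\widetilde L^2\dot B^{s+1}_{2,r}\cap\widetilde L^1\dot B^{s+2}_{2,r},\qquad E^h\in\widetilde L^1\dot B^{s+1}_{2,r}.
\end{gathered}
$$

**Theorem** (Zhang–Fang [18, Theorem 1.2]). *Let $2\le p_1\le p_2<\infty$ and $1\le r\le\infty$. Let $-1<s<N/2-1$, or let $s=N/2-1$ and $r=1$. There is $\lambda>0$, depending only on $N,p_2,s$ and the fixed $\mu,j_0$, with the following property.*

*If $v_0\in\dot B^{N/p_1-1}_{p_1,1}$ is divergence-free, $E_0\in\dot B^{N/p_1}_{p_1,1}$ is compatible, and $\mathcal D_{p_2}\le\lambda$, then (1) has a global solution in $V^s_{p_1,r}$. If $p_1\le2N$, the solution is unique in $V^s_{p_1,r}$.*

In [18] it is also assumed that $\det(I+E_0)=1$. We do not need this.

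### Previous work

Small global solutions in Sobolev spaces were constructed by Lin, Liu and Zhang [11] and by Lei, Liu and Zhou [10]. The latter exploited (3) and the unknown $\mu\Delta v+\operatorname{div}E$. The critical $L^2$ theory is due to Qian [14] and to Zhang and Fang [19].

The proof of the Theorem in [18] follows the work of Charve and Danchin [3] and of Chen, Miao and Zhang [4] on compressible fluids. It uses:

- a paralinearized energy estimate and pointwise bounds on a Green matrix;
- a Lagrangian change of variables for each dyadic block, with composition estimates to return to Eulerian coordinates;
- paraproduct and commutator estimates for each nonlinear term, at low and at high frequencies;
- two quoted local well-posedness theorems in critical spaces.

The simplest later method we know for such results is Haspot's effective velocity [8], which removes the Green matrix and the change of variables. Pan and Xu [13] applied it to compressible viscoelasticity, Zhai [17] to the undamped Oldroyd-B model, and Adogbo [1] to general partially diffusive systems. These results have different hypotheses and do not contain the Theorem. The closest one, [17], treats $N=2,3$ and $p\le4$, without $L^2$ assumptions on the high frequencies. It still needs mixed $L^2$–$L^p$ paraproduct estimates, commutators of singular integrals with $v\cdot\nabla$, and a critical local theory. For $p\ge2N$, local well-posedness of (1) is the subject of a recent preprint of Guo [7], which we do not use.

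### What is new

The contribution is the proof, which rests on three observations.

1. **Every nonlinear term is the divergence of a quadratic expression in $U$.** Convection can therefore be treated as a source everywhere except in one damped transport equation. That equation is for $E$ itself, so no singular integral is commuted with $v\cdot\nabla$.
2. **The estimate can be closed on one block before any Besov indices are chosen** (Proposition 2). The bounds based on $L^2$, $L^{p_1}$ and $L^{p_2}$ are three weighted sums of the same inequality. The nonlinear estimates needed for it come from cutting each factor once in frequency.
3. **Compatible data can be smoothed without losing compatibility** (Lemma 4). Classical smooth solutions are then enough. This also settles a point left untreated in the arXiv version of [18], where the frequency truncations of $E_0$ need not satisfy the quadratic constraint in (3).

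We borrow the effective velocity from [8, 10], and a low-frequency energy of the type used by Danchin [5]. Lemma 4 adapts Kuranishi's argument for the Maurer–Cartan equation [9]. The uniqueness proof follows Danchin's logarithmic method [6].

The results we quote are all classical: the inequalities (4) below, completeness of $\dot B^{N/p}_{p,1}$, Moser's product inequality, Friedrichs' method for smooth data, and the Aubin–Lions–Simon lemma.

## 2. Elementary estimates

Let $1\le p\le q\le\infty$, and let the symbol $\omega$ be smooth and homogeneous of degree $d$ on $\mathbb R^N\setminus\{0\}$. By [2, Lemmas 2.1, 2.2 and 2.4], with constants independent of $j,p,q$,

$$
\|\omega(D)f_j\|_q\lesssim2^{j(d+N/p-N/q)}\|f_j\|_p,\qquad
\|\nabla f_j\|_p\approx2^j\|f_j\|_p,\qquad
\|e^{t\Delta}f_j\|_p\lesssim e^{-c4^jt}\|f_j\|_p .\tag{4}
$$

Replacing $U(t,x)$ by $U(\mu t,\mu x)$ reduces (1) to $\mu=1$. This substitution, like a change of $j_0$, alters the norms in the Theorem by bounded factors. So we assume $\mu=1$ and $j_0=0$.

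For a nonnegative sequence $(c_j)$ and $\sigma>0$, the triangle inequality in $\ell^r$ gives

$$
\Big\|2^{j\sigma}\sum_{k\ge j-2}c_k\Big\|_{\ell^r}\le\frac{4^\sigma}{1-2^{-\sigma}}\,\|2^{j\sigma}c_j\|_{\ell^r}.\tag{5}
$$

For each fixed $J$, the upper bound on $s$ gives, uniformly in the admissible $r$,

$$
\sum_{j\le J}2^{jN/2}c_j\lesssim\|2^{j(s+1)}c_j\|_{\ell^r}.\tag{6}
$$

Given $j$, we split a function as $f=f_<+f_>$, where
$$f_<=\chi(2^{2-j}D)f,\qquad f_>=\sum_{k\ge j-2}f_k.$$
The spectrum of $f_<$ lies in $|\xi|\le\frac13 2^j$, and that of $f_j$ lies in $\frac34 2^j\le|\xi|\le\frac83 2^j$. Time norms below are taken over $[0,T]$.

**Lemma 1.** *Let $1\le p<\infty$. The following bounds hold with constants depending only on $N$.*

*(a) For bounded $f$ and $g$,*
$$\|(fg)_j\|_p\lesssim\sum_{k\ge j-2}\big(\|f\|_\infty\|g_k\|_p+\|g\|_\infty\|f_k\|_p\big).$$

*(b) Suppose $\partial_tf+v\cdot\nabla f+\kappa f=g$, where $\kappa\ge0$, $\operatorname{div}v=0$ and $v,\nabla v\in L^1L^\infty$. Then*
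$$
\|f_j\|_{L^\infty L^p}+\kappa\|f_j\|_{L^1L^p}\lesssim\|f_j(0)\|_p+\int_0^T\Big(\|g_j\|_p+2^j\|(f\otimes v_>)_j\|_p+\|\nabla v\|_\infty\sum_{|k-j|\le2}\|f_k\|_p\Big)dt .
$$

*Proof.* (a) Since $(f_<g_<)_j=0$, we have $(fg)_j=(f_>g+f_<g_>)_j$. Apply Hölder's inequality.

(b) Let $\tilde f=\sum_{|k-j|\le2}f_k$, and let $\psi$ be the convolution kernel of $\Delta_j$. The spectral supports give $(v_<\cdot\nabla f)_j=(v_<\cdot\nabla\tilde f)_j$ and $f_j=\tilde f_j$. Hence

$$
(\partial_t+v_<\cdot\nabla+\kappa)f_j=g_j-\operatorname{div}(f\otimes v_>)_j+\int\psi(y)\big(v_<(x)-v_<(x-y)\big)\cdot\nabla\tilde f(x-y)\,dy .
$$

Since $\int|y||\psi(y)|\,dy\lesssim2^{-j}$, the last term has $L^p$ norm $\lesssim\|\nabla v\|_\infty\|\tilde f\|_p$. The claim follows because transport by the divergence-free field $v_<$ preserves $L^p$ norms. ∎

By (4), (5) and Lemma 1(a), the space
$$B_p:=\dot B^{N/p}_{p,1}\subset L^\infty$$
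is a Banach algebra on which homogeneous multipliers of degree zero are bounded.

## 3. The block inequality

Suppose that the columns of $E$ are divergence-free. Then (1) reads

$$
\partial_tv-\Delta v=\operatorname{div}E+\mathbb P\operatorname{div}(EE^\top-v\otimes v),\qquad\partial_tE^\alpha=\partial_\alpha v+[E^\alpha,v].\tag{7}
$$

Put $a=\Delta^{-1}\operatorname{div}E$; only its blocks and its gradient will be used. With $\mathbb P$ acting on columns, define

$$
Q=\mathbb P(EE^\top-v\otimes v),\qquad R=\Delta^{-1}\partial_\alpha[E^\alpha,v],\qquad S^\beta=\Delta^{-1}\partial_\alpha[E^\beta,E^\alpha].
$$

By (2), each of $Q,R,S$ is a multiplier of degree zero applied to $U\otimes U$, and $S$ involves only $E\otimes E$. The definition of $K$ gives

$$
\partial_\alpha K^{\alpha\beta}=\Delta\big(E^\beta-\partial_\beta a-S^\beta\big).\tag{8}
$$

Fix $m=N+3$. By a *smooth solution* we mean a solution $U\in C([0,T];H^m)$ with $E(t)$ compatible for all $t$. By (7) and (8), it satisfies

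$$
\partial_tv=\Delta(v+a)+\operatorname{div}Q,\qquad\partial_ta=v+R,\qquad E=\nabla a+S.\tag{9}
$$

We measure $U$ and its blocks in the same norm:

$$
|U|_p=\|U\|_{L^2L^p}+\|E\|_{L^\infty L^p}+\|\nabla v\|_{L^1L^p},\qquad A=|U|_\infty,\qquad x_j=|U_j|_p .
$$

The remaining norms needed for the Theorem, and the size of the data, are

$$
\begin{aligned}
y_j&=2^{-j}\|v_j\|_{L^\infty L^p}+\min(1,2^j)\|E_j\|_{L^1L^p},\\
d_j&=2^{-j}\|v_j(0)\|_p+\max(1,2^j)\|a_j(0)\|_p .
\end{aligned}
$$

**Proposition 2.** *There are $J\ge1$ and $C$, depending only on $N$, such that every smooth solution satisfies*

$$
x_j+y_j\le C\Big(d_j+A\sum_{k\ge j-2}x_k\Big)\tag{10}
$$

*for all $j>J$ if $2\le p<\infty$, and for all $j\in\mathbb Z$ if $p=2$.*

*Proof.* Let $q_j=d_j+A\sum_{k\ge j-2}x_k$. Lemma 1(a) and Hölder's inequality in time give

$$
\|(Q,R,S,\nabla v\,E)_j\|_{L^1L^p}+\|S_j\|_{L^\infty L^p}\lesssim q_j.\tag{11}
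$$

*High frequencies.* Let $j\ge0$ and $w=v+a$. By (9) and (1),

$$
\partial_tw-\Delta w=v+\operatorname{div}Q+R,\qquad\partial_tE+v\cdot\nabla E+E=\nabla w+S+\nabla v\,E .
$$

We have $\|v_j\|_{L^1L^p}\lesssim2^{-j}x_j$. So Duhamel's formula for the first equation, with (4) and (11), gives

$$
2^{-j}\|w_j\|_{L^\infty L^p}+2^j\|w_j\|_{L^1L^p}\lesssim q_j+4^{-j}x_j .
$$

Apply Lemma 1(b) to the second equation. We have $\|E_j(0)\|_p\lesssim q_j$, because $E=\nabla a+S$. Also
$$2^j\|(E\otimes v_>)_j\|_p\lesssim\|E\|_\infty\sum_{k\ge j-2}\|\nabla v_k\|_p.$$
Therefore

$$
\|E_j\|_{L^\infty L^p}+\|E_j\|_{L^1L^p}\lesssim q_j+2^j\|w_j\|_{L^1L^p}\lesssim q_j+4^{-j}x_j .
$$

Now use $\|v_j\|_p\lesssim\|w_j\|_p+2^{-j}\|E_j\|_p$, and bound each $L^2$ norm in time by the geometric mean of the $L^1$ and $L^\infty$ norms. This gives
$$x_j+y_j\lesssim q_j+4^{-j}x_j.$$
Choose $J$ so that the last term is absorbed for $j>J$.

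*Low frequencies.* Let $j\le J$ and $p=2$. Define

$$
h^2=\|v_j\|_2^2+\|v_j-\Delta a_j\|_2^2+2\|\nabla a_j\|_2^2 .
$$

Since $j\le J$, we have $h\approx\|v_j\|_2+2^j\|a_j\|_2$, and in particular $h(0)\lesssim2^jd_j$. By (9),
$$\partial_t(v-\Delta a)=\Delta a+\operatorname{div}Q-\Delta R.$$
In $\frac12(h^2)'$, the cross terms add up to $2\langle v_j,\Delta a_j\rangle+2\langle\nabla a_j,\nabla v_j\rangle=0$. Hence

$$
\tfrac12(h^2)'+\|\nabla v_j\|_2^2+\|\Delta a_j\|_2^2\lesssim2^jh\,\|(Q,R)_j\|_2 .
$$

It follows that $h'+c4^jh\le C2^j\|(Q,R)_j\|_2$. Integrating and using (11),

$$
2^{-j}\|h\|_{L^\infty}+\|h\|_{L^2}+2^j\|h\|_{L^1}\lesssim q_j .
$$

Since $\|v_j\|_2\le h$ and $\|E_j\|_2\le h+\|S_j\|_2$, this and (11) prove (10). ∎

## 4. Smooth solutions and smooth data

We use Moser's inequality [16, Ch. 13, §3]: for multi-indices with $|\nu|+|\nu'|\le m$,

$$
\|\partial^\nu f\,\partial^{\nu'}g\|_2\lesssim\|f\|_\infty\|g\|_{H^m}+\|g\|_\infty\|f\|_{H^m}.\tag{12}
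$$

The next lemma is classical; compare [10, 11].

**Lemma 3.** *Let $U(0)\in H^m$, with $v(0)$ divergence-free and $E(0)$ compatible. There is a smooth solution on an interval $[0,T^*)$, and either $T^*=\infty$ or $A=A(T)$ is unbounded as $T\uparrow T^*$.*

*Proof.* Perform the $H^m$ energy estimate on (7). In the first equation, move the divergence onto $v$. In the second, the term $v\cdot\nabla\partial^\nu E$ contributes zero, and the other nonlinear terms are covered by (12) with $f=\nabla v$ and $g=E$. Thus

$$
\tfrac12\tfrac{d}{dt}\|U\|_{H^m}^2+\|\nabla v\|_{H^m}^2\lesssim(1+\|U\|_\infty)\|U\|_{H^m}\|\nabla v\|_{H^m}+\|\nabla v\|_\infty\|U\|_{H^m}^2 .
$$

By Young's inequality,

$$
\tfrac{d}{dt}\|U\|_{H^m}^2\lesssim\big(1+\|U\|_\infty^2+\|\nabla v\|_\infty\big)\|U\|_{H^m}^2 .
$$

The same estimate holds for the Fourier truncations of (7), which preserve the conditions $\operatorname{div}v=\operatorname{div}E^\alpha=0$. So Friedrichs' method (see [12, §3.2]) gives a local solution in $C_tH^m$, which continues as long as its $H^m$ norm stays bounded. By Gronwall's inequality, it continues as long as $A$ stays bounded.

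Finally, $\partial_tF^\alpha=[F^\alpha,v]$, so the Jacobi identity gives $\partial_tK^{\alpha\beta}=[K^{\alpha\beta},v]$. This is a linear homogeneous ODE along particle paths, and $K$ remains zero. ∎

Let $\Pi_n=\sum_{|j|\le n}\Delta_j$. These operators are bounded on every $L^p$, uniformly in $n$ and $p$.

**Lemma 4.** *Let $B=B_{p_2}$. Suppose that $E_0$ is compatible, that its blocks lie in $L^2$, and that $\|E_0\|_B\le\varepsilon$, where $\varepsilon=\varepsilon(N,p_2)$ is small. Then there are compatible $E_0^{(n)}\in H^m$ such that*

$$
\operatorname{div}E_0^{(n)}=\Pi_n\operatorname{div}E_0,\qquad\|E_0^{(n)}\|_B\lesssim\|E_0\|_B,\qquad E_0^{(n)}\to E_0\ \text{ in }B .
$$

*Proof.* We truncate $\nabla a$ and solve $E=\nabla a+S(E)$ for $E$. For an arbitrary matrix field $E$, define

$$
S(E)^\beta=\Delta^{-1}\partial_\alpha\operatorname{div}\big(E^\alpha\otimes E^\beta-E^\beta\otimes E^\alpha\big).
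$$

By antisymmetry, the columns of $S(E)$ are divergence-free and $\operatorname{div}S(E)=0$. The algebra property and (12) give

$$
\|S(E)-S(E')\|_B\lesssim(\|E\|_B+\|E'\|_B)\|E-E'\|_B,\qquad\|S(E)\|_{H^m}\lesssim\|E\|_B\|E\|_{H^m}.
$$

Hence, for $\rho$ small and $\|b\|_B\le\rho/2$, the map $E\mapsto b+S(E)$ is a $\frac12$-contraction of the ball $\|E\|_B\le\rho$. Its fixed point $\mathcal E(b)$ is $2$-Lipschitz in $b$, and $\mathcal E(0)=0$. If also $b\in H^m$, the iterates starting from $0$ have $H^m$ norm at most $2\|b\|_{H^m}$, so $\mathcal E(b)\in H^m$.

Take $b=\nabla\Delta^{-1}\operatorname{div}E_0$. By (8), $E_0=\mathcal E(b)$. Set $E=E_0^{(n)}=\mathcal E(\Pi_nb)$. This field lies in $H^m$, has divergence-free columns, and has the three stated properties. It remains to show that its brackets $K^{\alpha\beta}$ vanish.

Since $E=\nabla\Delta^{-1}\operatorname{div}E+S(E)$, identity (8) gives $\partial_\alpha K^{\alpha\beta}=0$. The Jacobi identity for $F^\alpha,F^\beta,F^\gamma$ reads

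$$
\partial_\alpha K^{\beta\gamma}+\partial_\beta K^{\gamma\alpha}+\partial_\gamma K^{\alpha\beta}=-[E^\alpha,K^{\beta\gamma}]-[E^\beta,K^{\gamma\alpha}]-[E^\gamma,K^{\alpha\beta}].
$$

Apply $\partial_\alpha$ and sum over $\alpha$. The left side becomes $\Delta K^{\beta\gamma}$. By (2), the right side becomes a sum of second derivatives of entries of $E\otimes K$. Plancherel's theorem gives $\|K\|_2\le C_N\|E\|_\infty\|K\|_2$. Since $K\in L^2$, this forces $K=0$ when $\rho$ is small. ∎

## 5. Existence

In this section, constants in the uniform bounds depend only on $N,p_2,s$.

**Uniform bounds.** By (4) and (6), $\|E_0\|_{B_{p_2}}\lesssim\mathcal D_{p_2}\le\lambda$, so Lemma 4 applies if $\lambda$ is small. Let $U=U^{(n)}$ be the solution from Lemma 3 with data $(\Pi_nv_0,E_0^{(n)})$, and let $T<T^*$. We now display the dependence of $x_j,y_j,d_j$ on $p$, and put

$$
Y=\big\|2^{j(s+1)}\big(x_j(2)+y_j(2)\big)\big\|_{\ell^r},\qquad Z_p=\sum_j2^{jN/p}\big(x_j(p)+y_j(p)\big).
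$$

The sum $Y+Z_p$ controls every norm in the definition of $V^s_{p,r}$ on $[0,T]$. Because $\operatorname{div}E_0^{(n)}=\Pi_n\operatorname{div}E_0$, we have, uniformly in $n$,

$$
d_j(p)\lesssim2^{-j}\|\Delta_jv_0\|_p+\max(1,2^{-j})\|\Delta_jE_0\|_p .
$$

To bound $Y$, use (10) with $p=2$ and (5) with $\sigma=s+1>0$. To bound $Z_p$ for $p\in\{p_1,p_2\}$, use (4) and (6) for $j\le J$. For $j>J$, use (10) and the $\ell^1$ case of (5) with $\sigma=N/p\in[N/p_2,N/2]$. Finally, bound $A$ by summing the blocks with (4). We obtain

$$
Y\lesssim\mathcal D+AY,\qquad Z_p\lesssim Y+\mathcal D_p+AZ_p,\qquad A\lesssim Z_{p_2}.
$$

All these quantities are finite. Indeed, $U\in C_tH^m$ gives $x_j(2)\le C_{n,T}\min(1,2^{j(1-m)})$. So the weighted norms of $(x_j)$ are finite, and those of $(y_j)$ are then finite by (10).

Consequently there is $\delta=\delta(N,p_2,s)>0$ such that $A\le\delta$ implies

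$$
Y\le C\mathcal D,\qquad Z_{p_1}\le C\mathcal D_{p_1},\qquad A+Z_{p_2}\le C\mathcal D_{p_2}.\tag{13}
$$

The function $A(T)$ is continuous, and $A(0)=\|E_0^{(n)}\|_\infty\le C\lambda$. Choose $\lambda$ with $C\lambda\le\delta/2$. Then $A(T)$ never reaches $\delta$. By Lemma 3, $T^*=\infty$, and (13) holds with $T=\infty$, uniformly in $n$.

**Passage to the limit.** We use the Aubin–Lions–Simon lemma [15, Corollary 4]. It states that if $X_0\subset X_1\subset X_2$ are Banach spaces and the first embedding is compact, then a bounded set in $L^2(0,T;X_0)$ with time derivatives bounded in $L^1(0,T;X_2)$ is relatively compact in $L^2(0,T;X_1)$.

By (13), $U^{(n)}$ is bounded in $L^2(\mathbb R_+;B_{p_2})$. For every ball $\Omega$, restriction from $B_{p_2}$ to $L^2(\Omega)$ is compact. By (7) and the algebra property, $\partial_tU^{(n)}$ is bounded in $L^1(0,T;H^{-2}(\Omega))$. So a subsequence converges to some $U$ in $L^2_{\rm loc}([0,\infty)\times\mathbb R^N)$.

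The products $U^{(n)}\otimes U^{(n)}$ then converge in $L^1_{\rm loc}$, and they are bounded in $L^1L^\infty$. For a Schwartz field $\phi$, (4) gives $\nabla\mathbb P\phi\in L^1\cap L^\infty$. We may therefore pass to the limit in the weak forms of (3) and (7), including the initial condition. Thus $U$ solves (1) with data $(v_0,E_0)$.

**Regularity.** Each block $U_j^{(n)}$ converges to $U_j$ in $L^2_{\rm loc}$, so Fatou's lemma gives (13) for $U$. Integrating (7) in time gives $\|\chi(2^{-j}D)(U(t)-U(0))\|_\infty\le C_t2^j$ for $j\le0$. So $U(t)$ satisfies the low-frequency condition in the definition of the Besov spaces.

By (7) and Lemma 1(a), $\partial_tU_j\in L^1(0,T;L^2\cap L^{p_1})$ for every $T$. Hence each block is continuous in $L^2\cap L^{p_1}$. In the spaces with finite summation index, (13) makes $\sum_jU_j$ converge uniformly in time, which gives continuity. For $r=\infty$, boundedness and continuity of the blocks give weak-$*$ continuity. Thus $U\in V^s_{p_1,r}$. ∎

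## 6. Uniqueness

Let $p_1\le2N$. Put $p=2N$, $B=\dot B^{1/2}_{p,1}$ and $B^-=\dot B^{-1/2}_{p,\infty}$. By (4) and interpolation, every solution in $V^s_{p_1,r}$ satisfies

$$
v\in\widetilde L^\infty\dot B^{-1/2}_{p,1}\cap\widetilde L^2B,\qquad\nabla v\in L^1B,\qquad E\in L^\infty B.\tag{14}
$$

We work on $0\le t\le1$ and allow constants to depend on these norms.

**Products and transport in $B^-$.** Write $fg=\sum_kfg_k$. If $k\ge j+3$, only the blocks $f_{k'}$ with $|k'-k|\le2$ contribute to $(fg_k)_j$. Using (4) from $L^N$ to $L^{2N}$ on those terms, we get

$$
\|(fg)_j\|_p\lesssim\|f\|_\infty\sum_{k\le j+2}\|g_k\|_p+2^{j/2}\sum_{|k'-k|\le2}\|f_{k'}\|_p\|g_k\|_p .
$$

Therefore

$$
\|fg\|_{B^-}\lesssim\|f\|_B\|g\|_{B^-},\qquad\|fg\|_{\widetilde L^1B^-}\lesssim\|f\|_{\widetilde L^2B}\|g\|_{\widetilde L^2B^-}.\tag{15}
$$

Suppose that $f\in L^\infty B^-$ solves $\partial_tf+v\cdot\nabla f=g$ with $f(0)=0$. Since $2^j\|v_>\|_B\lesssim\|\nabla v\|_B$, Lemma 1(b) and (15) give

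$$
\|f(t)\|_{B^-}\lesssim\int_0^t\big(\|g\|_{B^-}+\|\nabla v\|_B\|f\|_{B^-}\big)\,dt'.\tag{16}
$$

**Every solution satisfies (7).** Let $\theta=\operatorname{div}E^\alpha\in L^\infty B^-$. We have $\nabla v\,E^\alpha=\operatorname{div}(v\otimes E^\alpha)-\theta v$. So the divergence of the equation for $E^\alpha$ in (1) is $\partial_t\theta+v\cdot\nabla\theta=0$. By (16) and Gronwall's inequality, $\theta=0$. Hence (7) holds, and it shows that $\partial_tE\in L^2B^-$.

**The difference of two solutions.** Let $(v,E)$ and $(v',E')$ have the same data. Put $u=v-v'$ and $G=E-E'$. By the previous paragraph, $G\in L^\infty(0,1;B^-)$. The equations for the difference are

$$
\begin{aligned}
\partial_tG+v\cdot\nabla G&=\nabla v\,G+\nabla u\,(I+E')-\operatorname{div}(E'\otimes u),\\
\partial_tu-\Delta u&=\mathbb P\operatorname{div}\big(G+GE^\top+E'G^\top-u\otimes v-v'\otimes u\big).
\end{aligned}
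$$

Apply (16) to the first equation. By (15), the algebra property of $B$ and Gronwall's inequality,

$$
\|G(t)\|_{B^-}\lesssim\int_0^t\|u\|_B\,dt'.\tag{17}
$$

Define

$$
W(t)=\sup_j\Big(2^{-j/2}\|u_j\|_{L^2(0,t;L^p)}+2^{j/2}\|u_j\|_{L^1(0,t;L^p)}\Big),
$$

which is finite by (14). Duhamel's formula for the second equation, with (4) and (15), gives

$$
W(t)\lesssim\int_0^t\|G\|_{B^-}\,dt'+\|(v,v')\|_{\widetilde L^2(0,t;B)}\,W(t).\tag{18}
$$

The coefficient of $W(t)$ on the right tends to $0$ with $t$, by dominated convergence. So that term is absorbed for small $t$.

By (14), $u\in L^1(0,1;\dot B^{-1/2}_{p,1}\cap\dot B^{3/2}_{p,1})$. Separating the blocks with $|j|\le n$ from the others gives, for every $n\ge1$,

$$
\int_0^t\|u\|_B\,dt'\le(2n+1)W(t)+C2^{-n}.
$$

Together with (17) and (18), this yields

$$
W(t)\le C2^{-n}+Cn\int_0^tW\,dt',\qquad\text{so}\qquad W(t)\le C2^{-n}e^{Cnt},
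$$

with $C$ independent of $n$. Letting $n\to\infty$ shows that $u=0$ for small $t$, and then $G=0$ by (17).

The set of $T$ for which the two solutions agree on $[0,T]$ is closed, by continuity in time. The argument above can be restarted at any such $T$. Hence the solutions agree for all time, and the Theorem is proved. ∎
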